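\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\id}{\mathrm{id}}

\title{\bf Paths in the Symmetric Group and the\\ Orthogonality of Yang-Baxter Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the orthogonality theorem of Lascoux, Leclerc and
Thibon for Yang-Baxter bases of Hecke algebras. After a cyclic shift of the
factors, the pairing of two Yang-Baxter elements is the top coefficient of
the product attached to a single path in the symmetric group. Both the
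vanishing and the normalizing constant are read off from this path. The
same argument covers the degenerate Hecke algebras, without taking limits.
\end{abstract}

\section{Introduction}

In Yang's solution of the one-dimensional gas with a $\delta$-interaction
\cite{Y}, every ordering of the momenta $u_1,\ldots,u_n$ carries an
amplitude. Exchanging two neighbouring momenta $u,v$ multiplies the
amplitude by an elementary factor $Y_j(u,v)$, and the Yang-Baxter equation
makes the result independent of the reduced sequence of exchanges. When the
factors are taken in a Hecke algebra, the amplitudes $Y_\mu$, $\mu\in\Sn$,
form the Yang-Baxter basis of Lascoux, Leclerc and Thibon \cite{LLT}.

The main theorem of \cite{LLT} (Theorem 5.1) concerns a form defined by the
coefficient of $T_\omega$, where $\omega$ is the longest permutation. It
states that $\langle Y_\mu,Y_\nu\rangle$ vanishes unless $\nu=\omega\mu$,
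and is then a product of Vandermonde type. One can therefore expand any
element of the algebra on the $Y_\mu$. The theorem is taken up in
\cite{DL} and \cite[Theorem 1.8.4]{La}. Nakasuji and Naruse \cite{NN} have
extended it to all Weyl groups and applied it to Casselman's problem.

The proofs outlined in \cite{LLT} and \cite{NN} are inductions on the length
of $\mu$. They rest on the expansion of $Y_\nu T_j$ as a combination of
$Y_\nu$ and $Y_{\nu\sigma_j}$. To carry them out, one has to start the
induction, examine the two values of $\nu$ which can contribute at each
step, and follow the constant through the recursion.

The proof given here needs no such induction, no multiplication table in the
basis $Y_\mu$, and no division. We observe that the coefficient of
$T_\omega$ allows factors to be moved from the right end of a product to the
left end, and that this turns $\langle Y_\mu,Y_\nu\rangle$ into the top
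coefficient of the product along one path
$$
\omega\nu\omega\longrightarrow\cdots\longrightarrow\id
\longrightarrow\cdots\longrightarrow\mu\ .
$$
Such a product can reach $T_\omega$ only when the last permutation is the
first one written backwards, and this is the condition $\nu=\omega\mu$.

The two ingredients are known separately. Attaching products of
$R$-matrices to arbitrary words is classical (see Cherednik \cite{Ch}). The
twisted cyclicity of the top coefficient is the Nakayama automorphism of a
Frobenius form. It appears for nilCoxeter algebras in \cite{Ro}, and for
nilCoxeter and $0$-Hecke algebras in Brichard's calculus on the M\"obius band
\cite{Br}. The earlier argument closest in spirit to ours is that of Barbasch
and Ciubotaru \cite[\S\S 3.2, 3.9]{BC}, who work with a hermitian form on
induced modules of a graded affine Hecke algebra. They also express a
pairing as one coefficient of a product of elements obeying a group law, in
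their case the intertwiners. The cyclic shift lets us do this for the form of
\cite{LLT} inside the finite Hecke algebra, with no affine algebra, modules
or intertwiners.

Section \ref{HECKE} fixes the notation and checks the local relations.
Section \ref{PATHS} computes the top coefficient of a path, and Section
\ref{ORTHO} proves the theorem. The degenerate algebras are treated in
Section \ref{DEG}. Apart from the standard basis of the Hecke algebra, the
only result we quote is Tits' word property for $\Sn$.

\section{Hecke algebras and elementary factors}\label{HECKE}

Permutations are composed as functions. Thus, if $\sigma_j=(j,j+1)$, the word
of $\mu\sigma_j$ comes from $\mu(1)\cdots\mu(n)$ by exchanging the letters in
positions $j$ and $j+1$. The permutation $\omega:i\mapsto n+1-i$ is the only
one of maximal length $N=\binom n2$, and
$$
\ell(\omega\mu)=N-\ell(\mu)\ ,\qquad \omega\sigma_j=\sigma_{n-j}\,\omega\ .
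$$
For indeterminates $\bu=(u_1,\ldots,u_n)$, we put
$\bu^\mu=(u_{\mu(1)},\ldots,u_{\mu(n)})$.

Let $\cH$ be the Hecke algebra of $\Sn$ over
$\mathbb{C}(q_1,q_2,u_1,\ldots,u_n)$. Its generators $T_1,\ldots,T_{n-1}$
satisfy the braid relations and $(T_j-q_1)(T_j-q_2)=0$, that is,
$$
T_j^2=aT_j+b\ ,\qquad a=q_1+q_2\ ,\quad b=-q_1q_2\ .
$$
It has a basis $\{T_\mu\}$ such that
\begin{equation}\label{MULT}
T_\mu T_j=
\begin{cases}
T_{\mu\sigma_j} & \text{if }\ell(\mu\sigma_j)>\ell(\mu),\\
aT_\mu+bT_{\mu\sigma_j} & \text{otherwise},
\end{cases}
\end{equation}
with the symmetrical rule for $T_jT_\mu$ \cite[Chapter 7]{Hu}. We write
$h|_\mu$ for the coefficient of $T_\mu$ in $h$, and call $\tau(h)=h|_\omega$
the {\it top coefficient} of $h$.

The elementary factors are
$$
Y_j(u,v)=1+c(u,v)\,T_j\ ,\qquad c(u,v)=\frac{v/u-1}{q_1+q_2}\ .
$$
Since $1+a\,c(u,v)=v/u$, we have
\begin{equation}\label{COC}
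c(u,u)=0\ ,\qquad c(u,w)=c(u,v)+c(v,w)+a\,c(u,v)\,c(v,w)\ .
\end{equation}
These identities imply the usual relations
\begin{align}
Y_j(u,v)\,Y_j(v,u)&=1+b\,c(u,v)\,c(v,u)\ ,\label{UNIT}\\
Y_j(u,v)\,Y_{j+1}(u,w)\,Y_j(v,w)&=Y_{j+1}(v,w)\,Y_j(u,w)\,Y_{j+1}(u,v)\ .
\label{YB}
\end{align}
Indeed, put $x=c(u,v)$, $y=c(v,w)$ and $z=c(u,w)$. By (\ref{COC}),
$(1+xT_j)(1+yT_j)=1+bxy+zT_j$. The case $w=u$ is (\ref{UNIT}), and both sides
of (\ref{YB}) expand to
$$
1+bxy+z\,(T_j+T_{j+1}+xT_jT_{j+1}+yT_{j+1}T_j+xyT_jT_{j+1}T_j)\ .
$$
Moreover, factors whose indices differ by at least $2$ commute.

\section{Paths and Yang-Baxter elements}\label{PATHS}

A {\it path} is a sequence of steps $\alpha\to\alpha\sigma_j$ in $\Sn$, each
of which may raise or lower the length. We give the step
$\alpha\to\alpha\sigma_j$ the {\it weight}
$$
Y_j(u_{\alpha(j)},u_{\alpha(j+1)})\ ,
$$
and a path the product of the weights of its steps, from left to right. The
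indices $j$ along a path from $\alpha$ to $\beta$ form a word for
$\alpha^{-1}\beta$. The path is {\it reduced} if this word is reduced.

Tits' word property \cite[Theorem 3.3.1]{BB} says that any word can be made
reduced by braid moves (commutations included) and deletions of two equal
adjacent letters, and that two reduced words for the same permutation are
related by braid moves. A braid move preserves the weight, by (\ref{YB}) and
commutation. A deletion removes a scalar factor, by (\ref{UNIT}). So all
reduced paths from $\alpha$ to $\beta$ have the same weight, and the weight
of any other path from $\alpha$ to $\beta$ is a scalar multiple of it.

The {\it Yang-Baxter element} $Y_\mu$ is the weight of a reduced path from
$\id$ to $\mu$. This restates the recursive definition of \cite{LLT}. We
also set
$$
\Delta(\bu)=\prod_{i<k}c(u_i,u_k)=\prod_{i<k}\frac{u_k/u_i-1}{q_1+q_2}\ .
$$

\begin{lemma}\label{TOP}
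Let $W$ be the weight of a path from $\alpha$ to $\beta$.
If $\beta\ne\alpha\omega$, then $\tau(W)=0$.
If $\beta=\alpha\omega$ and the path has $N$ steps, then
$\tau(W)=\Delta(\bu^\alpha)$.
\end{lemma}

\Proof By (\ref{MULT}), a product of fewer than $N$ generators does not
involve $T_\omega$. If $\beta\ne\alpha\omega$, then $W$ is a multiple of a
product of $\ell(\alpha^{-1}\beta)<N$ elementary factors, so $\tau(W)=0$.

In the second case the path reverses the word $\alpha$ in $N$ steps, so it
exchanges each of the $N$ pairs $\alpha(i),\alpha(k)$, $i<k$, exactly once.
This exchange has weight $1+c(u_{\alpha(i)},u_{\alpha(k)})T_j$ for some $j$.
Only the product of all $N$ non-constant terms involves $T_\omega$, and it
equals $\Delta(\bu^\alpha)\,T_\omega$. \cqfd

\section{Orthogonality}\label{ORTHO}

Let $\varphi$ be the anti-automorphism of $\cH$ which fixes $q_1,q_2$ and
sends $T_\mu$ to $T_{\mu^{-1}}$ and $u_i$ to $u_{\omega(i)}$. The form of
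\cite{LLT} is
$$
\langle h_1,h_2\rangle=\tau\bigl(h_1\,\varphi(h_2)\bigr)\ .
$$

\begin{lemma}\label{CYC}
For all $h\in\cH$, one has $\tau(hT_j)=\tau(T_{n-j}h)$. Hence
$\tau\bigl(h\,Y_j(u,v)\bigr)=\tau\bigl(Y_{n-j}(u,v)\,h\bigr)$.
\end{lemma}

\Proof By (\ref{MULT}) and its mirror image, the two sides are
$h|_{\omega\sigma_j}+a\,h|_\omega$ and
$h|_{\sigma_{n-j}\omega}+a\,h|_\omega$, and
$\omega\sigma_j=\sigma_{n-j}\omega$. \cqfd

\begin{theorem}[Lascoux, Leclerc, Thibon]\label{MAIN}
For all $\mu,\nu\in\Sn$,
$$
\langle Y_\mu,Y_\nu\rangle=\delta_{\nu,\omega\mu}\;
\Delta(u_{\mu(n)},\ldots,u_{\mu(1)})
=\delta_{\nu,\omega\mu}\;\Delta(\bu^{\mu\omega})\ .
$$
\end{theorem}

\Proof Take a reduced path $\id=\nu_0\to\cdots\to\nu_r=\nu$, and let
$y_1,\ldots,y_r$ be the weights of its steps. Lemma \ref{CYC} moves the
factors of $\varphi(Y_\nu)$ to the left end:
$$
\langle Y_\mu,Y_\nu\rangle
=\tau\bigl(Y_\mu\,\varphi(y_r)\cdots\varphi(y_1)\bigr)
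=\tau\bigl(y'_r\cdots y'_1\,Y_\mu\bigr)\ ,
$$
where, if $\nu_k=\nu_{k-1}\sigma_j$,
$$
y'_k=Y_{n-j}(u_{\omega\nu_{k-1}(j)},\,u_{\omega\nu_{k-1}(j+1)})\ .
$$
Now $\omega\nu_k\omega$ has the letters $\omega\nu_{k-1}(j)$ and
$\omega\nu_{k-1}(j+1)$ in positions $n-j$ and $n-j+1$, and exchanging them
gives $\omega\nu_{k-1}\omega$. So $y'_k$ is the weight of the step
$\omega\nu_k\omega\to\omega\nu_{k-1}\omega$, and $y'_r\cdots y'_1\,Y_\mu$ is
the weight of a path
$$
\omega\nu\omega\longrightarrow\cdots\longrightarrow\id
\longrightarrow\cdots\longrightarrow\mu
$$
with $\ell(\nu)+\ell(\mu)$ steps. By Lemma \ref{TOP}, its top coefficient is
zero unless $\mu=\omega\nu$. If $\mu=\omega\nu$, the path has $N$ steps and
starts at $\mu\omega$, so its top coefficient is $\Delta(\bu^{\mu\omega})$.
\cqfd

Both sides are Laurent polynomials in the $u_i$. The identity therefore
persists when they are given arbitrary nonzero values, distinct or not,
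$\varphi$ being applied before the substitution.

\begin{corollary}\label{EXP}
The $Y_\mu$ form a basis of $\cH$, and every $h\in\cH$ has the expansion
$$
h=\sum_{\mu\in\Sn}
\frac{\langle h,Y_{\omega\mu}\rangle}{\Delta(\bu^{\mu\omega})}\;Y_\mu\ .
$$
\end{corollary}

\Proof The form is linear in its first argument, so the theorem shows that the
$n!$ elements $Y_\mu$ are independent, and gives the coefficients. \cqfd

In the second argument, scalars pass through $\varphi$. Since
$\varphi(\Delta(\bu^\alpha))=\Delta(\bu^{\omega\alpha})$, the basis adjoint
to $\{Y_\mu\}$ is $\{Y_{\omega\mu}/\Delta(\bu^{\omega\mu\omega})\}$.

\begin{example}
{\rm Let $n=3$ and $\nu=231$. Then
$$
Y_\nu=Y_1(u_1,u_2)\,Y_2(u_1,u_3)\ ,\qquad
\varphi(Y_\nu)=Y_2(u_3,u_1)\,Y_1(u_3,u_2)\ .
$$
Moved to the left end, the last product becomes
$Y_1(u_3,u_1)\,Y_2(u_3,u_2)$, which is the weight of $312\to132\to123$.

For $\mu=312$, the path continues with $123\to132\to312$. It retraces its
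steps, so its weight is a scalar and $\langle Y_{312},Y_{231}\rangle=0$.

For $\mu=213$, it continues with $123\to213$. It reverses $312$ in three
steps, whence
$$
\langle Y_{213},Y_{231}\rangle=c(u_3,u_1)\,c(u_3,u_2)\,c(u_1,u_2)
=\Delta(u_3,u_1,u_2)\ .
$$
}
\end{example}

The constant in Theorem \ref{MAIN} is printed in \cite{LLT} with the argument
$\bu^{\omega\mu}$. This must be read as the reversal
$(\bu^\mu)^\omega=\bu^{\mu\omega}$ of $\bu^\mu$. In the example, taking the
exponent to be the permutation $\omega\mu=231$ would give the incorrect value
$\Delta(u_2,u_3,u_1)$.

\section{Degenerate Hecke algebras}\label{DEG}

The particular values of $a$, $b$ and $c(u,v)$ entered the proof only
through (\ref{COC}). This relation also holds for the three degenerate
algebras of \cite{LLT}, with the following data:
$$
\begin{array}{l|c|c|c|c}
 & T_j & a & b & c(u,v)\\ \hline
\text{group algebra} & \sigma_j & 0 & 1 & v-u\\
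\text{nilCoxeter algebra} & \partial_j & 0 & 0 & v-u\\
\text{$0$-Hecke algebra} & \bar\pi_j & -1 & 0 & 1-v/u
\end{array}
$$
Theorem \ref{MAIN} and Corollary \ref{EXP} therefore hold for these algebras
with the same proofs. One has $\Delta(\bu)=\prod_{i<k}(u_k-u_i)$ in the first
two cases, the first being that of Yang, and
$\Delta(\bu)=\prod_{i<k}(1-u_k/u_i)$ in the third.

\end{document}
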